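\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\pl}{\partial}
\newcommand{\sg}{\sigma_3}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Random Words over Infinite Alphabets,\\ Toeplitz Determinants and Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Its, Tracy and Widom \cite{itw2} proved that the Poissonized distribution of the longest weakly increasing subsequence of a random word over a finite alphabet is the $\tau$-function of a generalized Schlesinger system. They left open the problem of removing the finiteness assumption. This paper solves that problem in two parts. We construct a Schlesinger system with infinitely many poles which does the same job for every alphabet, and we prove that for an infinite alphabet no finite system can do it. We start by recalling the model and their result.

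Consider a word of $N$ independent, identically distributed letters from a linearly ordered alphabet. We allow three kinds of letters. Those with probabilities $p_1\ge p_2\ge\cdots$ may be repeated in an increasing subsequence. Those with probabilities $q_1\ge q_2\ge\cdots$ may not. The remaining mass $\gamma$ is continuously distributed. Thus $(p,q,\gamma)$ is an arbitrary point of the Thoma simplex,
\[
p_i,\,q_i,\,\gamma\ge0,\qquad \sum p_i+\sum q_i+\gamma=1 .
\]
Let $\ell_N$ be the maximal length of an increasing subsequence. Weakly increasing subsequences over a countable alphabet correspond to $q=0$, $\gamma=0$, and strictly increasing ones to $p=0$, $\gamma=0$.

Define $e_j$ and $h_j$ by
\begin{equation}\label{E}
E(z)=e^{\gamma z}\prod_i\frac{1+p_iz}{1-q_iz}=\sum_{j\ge0}e_jz^j,\qquad
\frac1{E(-z)}=\sum_{j\ge0}h_jz^j,
\end{equation}
and let $s_\lambda$ denote the corresponding specialization of the Schur function. By the theorem of Kerov and Vershik \cite{kv} (see also \cite{sniady,stanley}), $\ell_N$ is distributed as $\lambda_1$ under the measure $s_\lambda f^\lambda$ on partitions of $N$, where $f^\lambda$ counts standard tableaux. Gessel's identity \cite{gessel} holds in the ring of symmetric functions, so for all parameters and $n\geq1$
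\begin{equation}\label{gessel}
G(n;t):=\sum_{N\ge0}\mathrm{Prob}(\ell_N\le n)\frac{t^N}{N!}
=D_n:=\det(\phi_{i-j})_{i,j=0}^{n-1}.
\end{equation}
Here the $\phi_j$ are the Laurent coefficients, for large $|z|$, of
\[
\phi(z)=e^{tz}\psi(z),\qquad \psi(z)=E(1/z).
\]

Let $r_\al$, $\al\ge1$, be the distinct nonzero numbers among the $-p_i$ and the $q_i$, and let $M\le\infty$ be their number. Let $k_\al$ be the multiplicity of $r_\al$, taken with a minus sign when $r_\al>0$. Put
\[
m_\al=-k_\al r_\al>0,\qquad r_0=0,\qquad m_0=\gamma .
\]
Throughout, $\al$ runs over the indices $\ge1$ and $\bt$ over the indices $\ge0$. Then $\sum m_\bt=1$ and
\begin{equation}\label{mu}
\psi(z)=e^{\gamma/z}\prod_\al\Big(1-\frac{r_\al}z\Big)^{k_\al},\qquad
-\frac{z\psi'(z)}{\psi(z)}=\mu(z):=\sum_\bt\frac{m_\bt}{z-r_\bt}.
\end{equation}

The theorem of \cite{itw2} concerns $M<\infty$, $q=0$, $\gamma=0$. It identifies $D_n$, up to an explicit factor, with the Jimbo--Miwa--Ueno $\tau$-function \cite{jmu} of a $2\times2$ linear equation having simple poles at $0$ and at the $r_\al$ and an irregular point at infinity. For $M=1$ this gives the Painlev\'e V equation of \cite{tw}. For $M=\infty$ the statement loses its meaning. The residue at $r_\al$ has trace $-k_\al$, so the sum of the polar parts diverges, and the exponent $n+\sum k_\al$ at the origin is infinite.

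Our first result is a renormalized system which makes sense on the whole Thoma simplex. Its unknowns are two scalars $u,v$ and a rank one idempotent $\Pi_\bt$ for each pole. We show that it is completely integrable, that it has a $\tau$-function, and that $D_n$ is the $\tau$-function of one particular solution. This solution is characterized both by monodromy data and by explicit initial values at $t=0$. The second characterization turns
\[
G(n;t)=\exp\Big(t-\int_0^t(t-s)\,u(s)v(s)\,ds\Big)
\]
into a self-contained description of the distribution.

Our second result is a converse to the theorem of \cite{itw2}. An equation of Painlev\'e type has the same form for all $n$, which enters only as a parameter. We prove that \emph{the functions $G(n;t)$ satisfy algebraic differential equations of bounded order and degree for infinitely many $n$ if and only if $M<\infty$.} Hence for no infinite alphabet are they the $\tau$-functions of a fixed finite isomonodromic system. Precise statements are given in Theorems 1 and 2 of \S5.

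The result of \cite{itw2} has been extended to all weights with rational logarithmic derivative, by Forrester and Witte \cite{fw}, Bertola, Eynard and Harnad \cite{beh}, and Bertola \cite{bertola}; see also the earlier work of Magnus \cite{magnus}. These papers cover $M<\infty$, and rationality is essential to them. For general weights, the orthogonal polynomials are known to satisfy linear differential equations whose coefficients are integrals \cite{iw}, and the determinants satisfy the Toda hierarchy \cite{avm,okounkov}. That hierarchy is the same for all symbols and does not close on the $t$-line. Nonlinear equations coupled through a sum or an integral occur for finite temperature Fredholm determinants \cite{acq,cr,bcjt}, where the coupling comes from the temperature weight. I know of no earlier treatment of $M=\infty$ by a closed system, and of no earlier converse for these determinants.

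The Riemann--Hilbert problem of \S2 comes from \cite{fik,bdj}, and \S3 uses the dressing method of \cite{itw2}. The system becomes convergent because we work with $z\,\pl_z$ and never separate the origin from the poles that accumulate there. In \S4 we use the new system to compute the first $n$ Taylor coefficients of $uv/t^{n-1}$, and show that as $n\to\infty$ they retain a trace of every $p_i$. The idea of isolating a single exponential in a differential polynomial goes back to Ostrowski's work on Dirichlet series \cite{ostrowski}.

\section{The Toeplitz Determinant and the Riemann--Hilbert Problem}

We vary $t$ and finitely many of the $m_\al$, keeping $\gamma$ and the $k_\al$ fixed. Thus $r_\al=-m_\al/k_\al$ moves with $m_\al$, and the condition $\sum m_\bt=1$ is dropped during the deformation. With $\pl_\al=\pl/\pl m_\al$,
\begin{equation}\label{dphi}
\pl_t\log\phi=z,\qquad \pl_\al\log\phi=\frac1{z-r_\al}.
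\end{equation}
We assume $D_n\ne0$. By (\ref{gessel}) this holds for all $t\ge0$. We write $I_1=\diag(1,0)$, $I_2=\diag(0,1)$ and $\sg=I_1-I_2$.

Let $C$ be a positively oriented circle about $0$ enclosing all the $r_\bt$. Put
\[
w=z^{-n}\phi,\qquad \langle f,g\rangle=\frac1{2\pi i}\int_Cfgw\,dz,\qquad
\mathcal Cf(z)=\frac1{2\pi i}\int_C\frac{f(x)w(x)}{x-z}\,dx .
\]
The matrix $\mathcal M=(\langle z^i,z^j\rangle)_{i,j=0}^{n-1}=(\phi_{n-1-i-j})$ has determinant $\pm D_n$. So there are unique polynomials $P=z^n+\cdots$ and $Q$, $\deg Q<n$, such that
\[
\langle P,z^j\rangle=0,\qquad \langle Q,z^j\rangle=-\delta_{j,n-1}\qquad(0\le j<n).
\]
The function
\begin{equation}\label{Z}
Z(z)=\mat{P}{\mathcal CP}{Q}{\mathcal CQ}
\end{equation}
solves the following Riemann--Hilbert problem, in which $+$ is the interior side:
\begin{itemize}
\item $Z$ is holomorphic off $C$;
\item $Z_+=Z_-\mat1w01$ on $C$;
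\item $Z=\hat Zz^{n\sg}$ outside $C$, where $\hat Z=I+\Gamma_1z^{-1}+\Gamma_2z^{-2}+\cdots$.
\end{itemize}
By Liouville's theorem $\det Z\equiv1$, and so $\tr\Gamma_1=0$.

We recall the derivation of the standard differentiation formula (cf.\ \cite{itw2,dik}). Let
\[
K(x,y)=\frac{P(y)Q(x)-Q(y)P(x)}{x-y}.
\]
If $\deg f<n$, then $(f(x)-f(y))/(x-y)$ has degree at most $n-2$ in $x$ and is orthogonal to $P$ and $Q$. Hence
\[
\langle K(\cdot,y),f\rangle=f(y)\langle K(\cdot,y),1\rangle=f(y)\det Z(y)=f(y),
\]
which means that $K(x,y)=\sum(\mathcal M^{-1})_{ij}x^iy^j$. Now $K(z,z)=(Z^{-1}Z')_{21}$. If $\kappa=(Z^{-1}Z')_{22}$, the jump relation gives $\kappa_+-\kappa_-=wK(z,z)$. So for any variation of the symbol
\[
\delta\log D_n=\tr(\mathcal M^{-1}\delta\mathcal M)
=\frac1{2\pi i}\int_C(\kappa_+-\kappa_-)\,\delta\log\phi\,dz .
\]
Outside $C$ we have $\kappa=-n/z-(\Gamma_1)_{22}/z^2+\cdots$. With (\ref{dphi}) this yields
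\begin{equation}\label{diff}
\pl_t\log D_n=(\Gamma_1)_{22},\qquad \pl_\al\log D_n=\kappa(r_\al).
\end{equation}

We also need the behavior at $t=0$. Let
\begin{equation}\label{pi}
\pi_n(z)=\sum_{j=0}^n(-1)^jh_jz^{n-j},
\end{equation}
the polynomial part of $z^n/\psi$ at infinity. At $t=0$ we have $\pi_nw=1+O(z^{-n-1})$ and $w=z^{-n}(1+O(1/z))$. Therefore $P=\pi_n$, $Q=-1$, and inside $C$
\begin{equation}\label{Z0}
Z\big|_{t=0}=\mat{\pi_n}{1}{-1}{0}.
\end{equation}

Finally, $(\Gamma_1)_{21}$ is the coefficient of $z^{n-1}$ in $Q$, which is $-(T^{-1})_{n-1,0}$ for $T=(\phi_{i-j})$. Since $\phi_j=\sum_le_lt^{l+j}/(l+j)!$, the matrix $(t^{j-i}\phi_{i-j})$ tends as $t\to0$ to the triangular Toeplitz matrix of $e^z$. The inverse of that matrix is the Toeplitz matrix of $e^{-z}$. Hence
\begin{equation}\label{v0}
t^{1-n}(\Gamma_1)_{21}\to\frac{(-1)^n}{(n-1)!},\qquad t\to0 .
\end{equation}

\section{Toeplitz Determinants as Infinite Integrable Systems}

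\subsection{The linear system}

Define, for $z$ inside $C$,
\[
\Pi(z)=Z(z)I_2Z^{-1}(z),
\]
and set
\begin{equation}\label{defs}
\Pi_\bt=\Pi(r_\bt),\qquad U=\mat0uv0=\tfrac12[\Gamma_1,\sg],\qquad S=\sum_\bt m_\bt\Pi_\bt .
\end{equation}
The $\Pi_\bt$ form a bounded sequence of rank one idempotents, and $v=(\Gamma_1)_{21}$. As in \cite{itw2}, let
\[
\Phi(z)=Z(z)\,e^{tz\sg/2}\diag\big(1,z^n/\psi(z)\big).
\]
Its jump across $C$ is the constant matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so its logarithmic derivatives have no jump.

Consider $L=z\Phi_z\Phi^{-1}$. Inside $C$, by (\ref{mu}),
\begin{equation}\label{Lin}
L=zZ'Z^{-1}+\frac{tz}2Z\sg Z^{-1}+(n+\mu(z))\,\Pi(z).
\end{equation}
The series
\[
\mu(z)\Pi(z)-\sum_\bt\frac{m_\bt\Pi_\bt}{z-r_\bt}=\sum_\bt m_\bt\,\frac{\Pi(z)-\Pi(r_\bt)}{z-r_\bt}
\]
converges locally uniformly inside $C$, \emph{including at the origin}, because $\Pi$ is holomorphic there and $\sum m_\bt<\infty$. Hence $L-\sum m_\bt\Pi_\bt/(z-r_\bt)$ is entire. Outside $C$,
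\begin{equation}\label{Lout}
L=z\hat Z'\hat Z^{-1}+\hat Z\Big(\frac{tz}2\sg+nI_1+\mu I_2\Big)\hat Z^{-1}
=\frac{tz}2\sg+nI_1+tU+O(1/z).
\end{equation}
Liouville's theorem gives
\begin{equation}\label{laxz}
z\Phi_z=L\Phi,\qquad L(z)=\frac{tz}2\sg+nI_1+tU+\sum_\bt\frac{m_\bt\Pi_\bt}{z-r_\bt}.
\end{equation}

The function $\Phi_t\Phi^{-1}$ is entire and equals $\frac z2\sg+U+O(1/z)$ at infinity. The function $\pl_\al\Phi\,\Phi^{-1}$ equals $\pl_\al Z\,Z^{-1}-\Pi(z)/(z-r_\al)$ inside $C$ and $(\pl_\al\Gamma_1-I_2)/z+O(z^{-2})$ at infinity. Thus
\begin{equation}\label{laxt}
\Phi_t=\Big(\frac z2\sg+U\Big)\Phi,\qquad
\pl_\al\Phi=-\frac{\Pi_\al}{z-r_\al}\,\Phi,
\end{equation}
and also $\pl_\al\Gamma_1=I_2-\Pi_\al$.

Let $\Phi^\infty$ be the continuation of $\Phi$ from the exterior of $C$, and let $C_0=\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. Inside $C$ we have $\Phi^\infty=\Phi C_0$. So $\Phi^\infty$ is single valued, holomorphic and invertible off the points $r_\bt$, and
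\begin{equation}\label{mono}
\Phi^\infty(z)=\begin{cases}
\hat\Phi_\infty(z)\,e^{tz\sg/2}\diag(z^n,1)&\text{near }\infty,\quad\hat\Phi_\infty(\infty)=I,\\[2pt]
\hat\Phi_\al(z)\diag\big(1,(z-r_\al)^{-k_\al}\big)\,C_0&\text{near }r_\al,\\[2pt]
\hat\Phi_0(z)\diag\big(1,z^n/\psi(z)\big)\,C_0&\text{near }0,
\end{cases}
\end{equation}
with each $\hat\Phi$ holomorphic and invertible in a full neighborhood of the point. The infinite exponent at the origin has been replaced by the germ of $z^n/\psi$, taken up to a nonvanishing holomorphic factor. This datum does not change when $t$ or finitely many $m_\al$ vary.

If two functions have the properties just listed, their ratio extends to an entire function equal to $I$ at infinity. So (\ref{mono}) determines $\Phi^\infty$, and hence $L$.

\subsection{Schlesinger equations with infinitely many poles}

Since $\Pi=\Phi I_2\Phi^{-1}$, equations (\ref{laxz}) and (\ref{laxt}) imply
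\begin{equation}\label{Pieq}
z\Pi'=[L,\Pi],\qquad \pl_t\Pi=\Big[\frac z2\sg+U,\Pi\Big],\qquad
\pl_\al\Pi=-\frac{[\Pi_\al,\Pi]}{z-r_\al}.
\end{equation}
Evaluate the second relation at $z=r_\bt$. Then take the constant term at $z=\infty$ in the compatibility condition $L_t-\frac z2\sg=[\frac z2\sg+U,L]$. This gives the $t$-equations
\begin{equation}\label{St}
\pl_t\Pi_\bt=\Big[\frac{r_\bt}2\sg+U,\Pi_\bt\Big],\qquad
\pl_t(tU)=n[U,I_1]+\tfrac12[\sg,S].
\end{equation}

Each $r_\al$ is an isolated point of the closed set $\{r_\bt\}$, so the series in
\begin{equation}\label{La}
L_\al=\frac{tr_\al}2\sg+nI_1+tU+\sum_{\bt\ne\al}\frac{m_\bt\Pi_\bt}{r_\al-r_\bt}
\end{equation}
converges absolutely. The $m_\al$-equations are
\begin{equation}\label{Sm}
\pl_\al U=\tfrac12[\sg,\Pi_\al],\qquad
\pl_\al\Pi_\bt=\frac{[\Pi_\al,\Pi_\bt]}{r_\al-r_\bt}\quad(\bt\ne\al),\qquad
m_\al\pl_\al\Pi_\al=[L_\al,\Pi_\al].
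\end{equation}
The first follows from $\pl_\al\Gamma_1=I_2-\Pi_\al$, and the second from (\ref{Pieq}). For the third, use $m_\al\pl_\al r_\al=r_\al$ and let $z\to r_\al$ in the last and the first relations of (\ref{Pieq}):
\[
m_\al\pl_\al\Pi_\al=r_\al\Pi'(r_\al)-m_\al[\Pi_\al,\Pi'(r_\al)],\qquad
r_\al\Pi'(r_\al)=[L_\al,\Pi_\al]+m_\al[\Pi_\al,\Pi'(r_\al)].
\]

\subsection{The $\tau$-function}

The coefficient of $1/z$ in (\ref{laxz}) and (\ref{Lout}) gives
\[
S=-\Gamma_1+\frac t2[\Gamma_2,\sg]-tU\Gamma_1+n[\Gamma_1,I_1]+\Big(\sum m_\bt\Big)I_2 .
\]
Its $(1,1)$ entry reads $S_{11}=(\Gamma_1)_{22}-tuv$. By (\ref{diff}),
\begin{equation}\label{H}
\pl_t\log D_n=H:=S_{11}+tuv .
\end{equation}

Next, (\ref{Lin}) gives $\tr(L\Pi)=z\kappa-tz/2+n+\mu$ inside $C$. Since $\tr\Pi^2\equiv1$, we have $\tr(\Pi_\al\Pi(z))=1+O((z-r_\al)^2)$. So the poles at $r_\al$ on the two sides cancel and leave no finite contribution. Letting $z\to r_\al$ and using (\ref{diff}), we find
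\begin{equation}\label{Ha}
\pl_\al\log D_n=H_\al:=\frac t2+\frac1{r_\al}\Big(\tr(L_\al\Pi_\al)-n-\sum_{\bt\ne\al}\frac{m_\bt}{r_\al-r_\bt}\Big).
\end{equation}

We now show that the system and the form
\[
\varpi=H\,dt+\sum_\al H_\al\,dm_\al
\]
have a meaning apart from our particular solution. For $t\ne0$, equations (\ref{St}) and (\ref{Sm}) define holomorphic vector fields $X_t$, $X_\al$ in the Banach space of pairs $(U,(\Pi_\bt))$ with $U$ off-diagonal and $(\Pi_\bt)$ bounded, extended by the deformation variables. They preserve the condition that each $\Pi_\bt$ be a rank one idempotent. Writing $H_t=H$, we claim that for $a,b\in\{t,1,2,\dots\}$
\begin{equation}\label{frob}
[X_a,X_b]=0,\qquad X_aH_b=X_bH_a,
\end{equation}
the second identity being for rank one idempotents.

Suppose first that there are finitely many poles, all nonzero, with arbitrary exponents $k_\bt=-m_\bt/r_\bt\neq0$. Put
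\[
B_\bt=-k_\bt\Pi_\bt,\qquad B_*=nI_1+tU-\sum B_\bt,\qquad k=\sum k_\bt .
\]
Then
\[
\frac{L(z)}z=\frac t2\sg+\frac{B_*}z+\sum_\bt\frac{B_\bt}{z-r_\bt},
\]
and (\ref{St}), (\ref{Sm}) become the generalized Schlesinger equations of this linear system.\footnote{These are the equations of \cite{itw2}. The one for $\pl B_\al/\pl r_\al$ is misprinted in the arXiv version of that paper; its right side should be $[R_\al,B_\al]$, with $R_\al$ as defined here.} By \cite{jmms,jmu} they are completely integrable, and the form
\begin{gather*}
\omega_{\rm JMU}=\big(\tfrac12\tr(\sg S)+tuv\big)dt+\sum_\al\tr(B_\al R_\al)\,dr_\al,\\
R_\al=\frac t2\sg+\frac{B_*}{r_\al}+\sum_{\bt\ne\al}\frac{B_\bt}{r_\al-r_\bt},
\end{gather*}
is closed on their solutions. Both facts are rational identities, so they hold for all values of the exponents. Since $r_\al R_\al=L_\al-B_\al$, the coefficient of $dm_\al$ in $\varpi-\omega_{\rm JMU}$ is
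\[
\frac t2-\frac{n+k}{r_\al}+\sum_{\bt\ne\al}\frac{k_\bt}{r_\al-r_\bt},
\]
and that of $dt$ is $\frac12\sum m_\bt$. Thus
\begin{equation}\label{Theta}
\varpi=\omega_{\rm JMU}+d\log\Big(e^{\frac t2\sum m_\bt}\prod_\bt r_\bt^{(n+k)k_\bt}\prod_{\bt<\bt'}(r_\bt-r_{\bt'})^{-k_\bt k_{\bt'}}\Big),
\end{equation}
and (\ref{frob}) holds in this case.

In general, discard the indices $\bt>J$ and replace $(r_0,m_0)$ by $(\varepsilon,m_0+\varepsilon)$. This puts us in the case just treated. Each component of (\ref{frob}) is a polynomial in finitely many sums $\sum m_\bt f(r_\bt,\Pi_\bt)$, with coefficients involving finitely many indices. The only $\bt$-dependent denominators are powers of $r_a-r_\bt$ and $r_b-r_\bt$, and these stay away from zero. So we may let $\varepsilon\to0$ and then $J\to\infty$, which proves (\ref{frob}).

By the Frobenius theorem, any initial point lies on a unique local solution in $t$ and any finite set of the $m_\al$. The equation $d\log\tau=\varpi$ then defines its $\tau$-function, up to a constant factor.

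\subsection{The initial value problem at $t=0$}

Write
\[
\Pi_\bt=\mat{1-a_\bt}{b_\bt}{c_\bt}{a_\bt}.
\]
With a dot for $\pl_t$, the equations (\ref{St}) are
\begin{equation}\label{comp}
\begin{gathered}
\dot a_\bt=vb_\bt-uc_\bt,\qquad
\dot b_\bt=r_\bt b_\bt-u(1-2a_\bt),\qquad
\dot c_\bt=-r_\bt c_\bt+v(1-2a_\bt),\\
t\dot u+(n+1)u=\sum m_\bt b_\bt,\qquad
t\dot v-(n-1)v=-\sum m_\bt c_\bt .
\end{gathered}
\end{equation}
Our solution is holomorphic at $t=0$, uniformly in $\bt$. By (\ref{Z0}) and (\ref{v0}) it satisfies, as $t\to0$,
\begin{equation}\label{init}
a_\bt\to0,\qquad b_\bt\to\pi_n(r_\bt),\qquad c_\bt\to0,\qquad t^{1-n}v\to\frac{(-1)^n}{(n-1)!}.
\end{equation}

We claim that no other solution on $t>0$, continuously differentiable in the supremum norm and bounded near $t=0$, satisfies (\ref{init}). For any such solution put $\tilde v=t^{1-n}v$ and $\tilde c_\bt=t^{-n}c_\bt$. Integrating the equations for $u$ and $c_\bt$ gives
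\[
u=t^{-n-1}\int_0^ts^n\sum m_\bt b_\bt\,ds,\qquad
\tilde c_\bt=t^{-n}\int_0^ts^{n-1}e^{-r_\bt(t-s)}\,\tilde v\,(1-2a_\bt)\,ds .
\]
In particular the $\tilde c_\bt$ are uniformly bounded near $0$. The remaining equations are
\[
\dot a_\bt=t^{n-1}\tilde vb_\bt-t^nu\tilde c_\bt,\qquad
\dot b_\bt=r_\bt b_\bt-u(1-2a_\bt),\qquad
\dot{\tilde v}=-\sum m_\bt\tilde c_\bt .
\]

Given two solutions, let $\Delta(t)$ be the supremum, over $(0,t]$ and over $\bt$, of the differences of $a_\bt$, $b_\bt$ and $\tilde v$. The two integrals bound the differences of $u$ and $\tilde c_\bt$ by a constant times $\Delta(t)$. The remaining equations and (\ref{init}) then give $\Delta(t)\le\mathrm{const}\cdot t\,\Delta(t)$. So the solutions agree for small $t$. For $t>0$ the system is a locally Lipschitz equation in a Banach space, so they agree everywhere.

From (\ref{comp}) we also get $\dot S_{11}=uS_{21}-vS_{12}=-t\,\pl_t(uv)-2uv$. Hence, by (\ref{H}),
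\begin{equation}\label{uv}
\pl_t^2\log D_n=-uv .
\end{equation}
At $t=0$ we have $D_n=1$ and $H=\sum m_\bt$. When $\sum m_\bt=1$, two integrations give the formula for $G(n;t)$ stated in \S1.

\section{Finite Systems Require Finite Alphabets}

In this section $(p,q,\gamma)$ is a fixed point of the Thoma simplex, and a prime denotes $\pl_t$.

\subsection{Homogeneous equations and rigid sums}

Let $y\ne0$ belong to a differential field whose constants include $\CC$. Suppose that $y'/y$ lies in a differential subfield of transcendence degree less than $r$ over $\CC$. Then $y'/y$ and its first $r-1$ derivatives are algebraically dependent over $\CC$. Clearing denominators, we see that $y$ satisfies a nontrivial \emph{homogeneous} equation of order at most $r$ with complex constant coefficients.

If this equation has degree $d$, it can be written $\cP(y,\dots,y)=0$, where
\begin{equation}\label{polar}
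\cP(y_1,\dots,y_d)=\chi(\pl_{t_1},\dots,\pl_{t_d})\,y_1(t_1)\cdots y_d(t_d)\Big|_{t_1=\dots=t_d=t}
\end{equation}
and $\chi\ne0$ is a symmetric polynomial of degree at most $r$ in each variable. Our aim is to show that $\chi$ has too many zeros.

Let $X$ be a set of positive numbers that is finite or forms a sequence tending to $0$, and let $\bar X=X\cup\{0\}$. Call $\xi\in X^d$ \emph{rigid} if every element of $\bar X^d$ with the same sum of coordinates is a permutation of $\xi$.

\medskip\noindent\textbf{Lemma 1.} \textit{If $X$ is infinite, no nonzero polynomial vanishes at all the rigid points of $X^d$.}

\medskip\noindent\textit{Proof.} For $d=1$ all points are rigid. By induction it suffices to show that if $\xi\in X^{d-1}$ is rigid, then $(\xi,x)$ is rigid for all sufficiently small $x\in X$.

Suppose not. Then there are $x_j\to0$ in $X$ and $\zeta^j\in\bar X^d$ such that $\zeta^j$ has the same sum as $(\xi,x_j)$ but is not a permutation of it. After passing to a subsequence, each coordinate of $\zeta^j$ either is a positive constant or tends to $0$. The sum is not eventually constant, so at most $d-1$ coordinates are of the first kind. They add up to $\sum\xi_i$. Since $\xi$ is rigid, there are exactly $d-1$ of them and they form a permutation of $\xi$. The remaining coordinate must then be $x_j$, a contradiction. \hfill$\square$

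\subsection{Infinitely many $q_i$}

Suppose that the set $X$ of positive $q_i$ is infinite. We show that no $G(n;t)$ satisfies an algebraic differential equation. The argument is of Ostrowski's type.

Put $F=\phi_{n-1}$. Since $\phi_j'=\phi_{j-1}$, the determinant $D_n$ is a nonconstant differential polynomial in $F$. If $D_n$ were differentially algebraic, $F$ would be too, and we would have $\cP(F,\dots,F)=0$ with $\cP$ as in (\ref{polar}).

By Lemma 1 there is a rigid $\xi$ with $\chi(\xi)\ne0$. Let $s=\sum\xi_i$. By rigidity, $s$ is not in the compact set $\Sigma$ of sums of $d-1$ elements of $\bar X$. Choose $\varepsilon\notin X$ with $0<\varepsilon<\min\xi_i$ and $d\varepsilon<\operatorname{dist}(s,\Sigma)$. The nonzero poles of $\psi$ are exactly the points of $X$. Shrinking the contour in $F=\frac1{2\pi i}\int_Ce^{tz}\psi(z)z^{-n}dz$ to $|z|=\varepsilon$, we get
\[
F(t)=\sum_{x\in X,\ x>\varepsilon}g_x(t)e^{xt}+F_\varepsilon(t).
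\]
Here the $g_x$ are nonzero polynomials and $F_\varepsilon$ is entire of exponential type at most $\varepsilon$.

Expand $\cP(F,\dots,F)$ by multilinearity. Every term has the form $e^{\lambda t}g(t)$ with $\lambda$ real, and is of one of three kinds:
\begin{itemize}
\item it contains $F_\varepsilon$, so that $\lambda\in\Sigma$ and $g$ has type at most $d\varepsilon$;
\item $g$ is a polynomial and $\lambda\ne s$;
\item $g$ is a polynomial and $\lambda=s$.
\end{itemize}
The Borel (Laplace) transform of $e^{\lambda t}g(t)$ is holomorphic outside the closed disk with center $\lambda$ and radius the type of $g$. So the transforms of the terms of the first two kinds continue holomorphically from infinity along the whole line $\operatorname{Re}z=s$.

By rigidity, the terms of the third kind add up to a positive multiple of
\[
\cP(g_{\xi_1}e^{\xi_1t},\dots,g_{\xi_d}e^{\xi_dt})
=e^{st}\Big(\chi(\xi)\prod_ig_{\xi_i}(t)+\text{terms of lower degree}\Big).
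\]
This is not zero, so its transform has a pole at $s$. That contradicts $\cP(F,\dots,F)=0$.

\subsection{Infinitely many $p_i$}

Here an individual $G(n;t)$ may be differentially algebraic (Remark 2 below), and we have to let $n$ grow. Define
\[
y_n(t)=-(n-1)!\;t^{1-n}\,\pl_t^2\log G(n;t)=(n-1)!\;t^{1-n}uv,
\]
and, with $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$,
\[
\mathcal B(\nu,t)=\sum_{j\ge0}\frac{e_j(-t)^j}{(\nu)_j}.
\]

\medskip\noindent\textbf{Lemma 2.} \textit{As $t\to0$,}
\[
y_n(t)=\mathcal B(n,t)\sum_{j\ge0}h_{n+1+j}\frac{(-t)^j}{j!}+O(t^{n+1}).
\]

\medskip\noindent\textit{Proof.} By (\ref{comp}) and (\ref{init}), $v=O(t^{n-1})$, and $c_\bt$ and $a_\bt$ are $O(t^n)$. Therefore
\[
\dot b_\bt=r_\bt b_\bt-u+O(t^n),\qquad \dot c_\bt=-r_\bt c_\bt+v+O(t^{2n-1}).
\]
Together with the last two equations of (\ref{comp}) and the values (\ref{init}), these determine the Taylor coefficients recursively. So $u$ agrees modulo $t^{n+1}$, and $v$ modulo $t^{2n}$, with the solution of the linear system obtained by dropping the error terms.

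To solve that system, put $\eta_j=(-1)^jh_j$ and $\tilde\pi_j(z)=\sum_{i\le j}e_iz^{j-i}$. Then $\pi_j=z\pi_{j-1}+\eta_j$ and $\tilde\pi_j=z\tilde\pi_{j-1}+e_j$. The relations $z(1/\psi)'=\mu/\psi$ and $z\psi'=-\mu\psi$ (derivatives in $z$) give Newton's identities
\[
\sum_\bt m_\bt\pi_{j-1}(r_\bt)=-j\eta_j,\qquad \sum_\bt m_\bt\tilde\pi_{j-1}(r_\bt)=je_j .
\]
Substitution now shows that the solution is
\begin{align*}
u&=-\sum_{j\ge0}\eta_{n+1+j}\frac{t^j}{j!},&
b_\bt&=\sum_{j\ge0}\pi_{n+j}(r_\bt)\frac{t^j}{j!},\\
v&=-\sum_{j\ge0}e_j\frac{(-t)^{n-1+j}}{(n-1+j)!},&
c_\bt&=\sum_{j\ge0}\tilde\pi_j(r_\bt)\frac{(-t)^{n+j}}{(n+j)!}.
\end{align*}
Multiplying $u$ by $v$ gives the lemma. \hfill$\square$

\medskip
From now on $X$ is the set of positive $p_i$, assumed nonempty. Then $y_n(0)=h_{n+1}>0$.

\medskip\noindent\textbf{Lemma 3.} \textit{If $\cP(y_n,\dots,y_n)=0$ for all $n$ in an infinite set $\cN$, then $\chi(-\xi)=0$ for every rigid $\xi\in X^d$.}

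\medskip\noindent\textit{Proof.} Let $\Lambda=\xi_1\cdots\xi_d$. Choose $\varepsilon\notin X$ with $0<\varepsilon<\Lambda$, and let $X_\varepsilon=\{x\in X:x>\varepsilon\}$. This finite set contains every $\xi_i$, since $X\subset(0,1]$. The function $1/E(-z)$ is meromorphic in the plane, with poles exactly at the points $1/x$, $x\in X$. Hence
\[
h_{n+1}=\sum_{x\in X_\varepsilon}g_x(n)\,x^n+O(\varepsilon^n),\qquad n\to\infty,
\]
with nonzero polynomials $g_x$. For an indeterminate $\nu$ define
\[
Y_x(\nu,t)=\mathcal B(\nu,t)\sum_{j\ge0}g_x(\nu+j)\frac{(-xt)^j}{j!}\ \in\ \CC(\nu)[[t]].
\]
Write $[t^l]$ for the coefficient of $t^l$. By Lemma 2, for each fixed $l$,
\[
[t^l]\,y_n=\sum_{x\in X_\varepsilon}x^n\,[t^l]\,Y_x(n,t)+O(\varepsilon^n).
\]
A fixed Taylor coefficient of $\cP(y_n,\dots,y_n)$ involves only finitely many coefficients of $y_n$. Therefore, as $n\to\infty$ in $\cN$,
\[
\sum_{\mathbf x\in X_\varepsilon^d}(x_1\cdots x_d)^n\,[t^l]\,\cP(Y_{x_1},\dots,Y_{x_d})\Big|_{\nu=n}=O(n^A\varepsilon^n)
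\]
for some $A$. Group the terms according to $\lambda=x_1\cdots x_d$. The left side becomes a finite sum $\sum R_\lambda(n)\lambda^n$, with distinct positive $\lambda$ and rational functions $R_\lambda$. The largest $\lambda$ with $R_\lambda\not\equiv0$ dominates the sum, so it cannot exceed $\varepsilon$. In particular $R_\Lambda\equiv0$. As $l$ is arbitrary,
\begin{equation}\label{prod}
\sum_{\mathbf x\in X_\varepsilon^d,\ x_1\cdots x_d=\Lambda}\cP(Y_{x_1},\dots,Y_{x_d})=0\qquad\text{in }\CC(\nu)[[t]].
\end{equation}

We have separated the terms by their products. We now separate them by their sums, by expanding at $\nu=\infty$. Let $O(1/\nu)$ denote a formal series in $1/\nu$, without constant term, whose coefficients are polynomials in $t$. Then $\mathcal B=1+O(1/\nu)$, and
\[
Y_x=\mathcal B\cdot g_x(\nu+t\pl_t)\,e^{-xt}=g_x(\nu)\,e^{-xt}\big(1+O(1/\nu)\big).
\]
Consequently
\[
\cP(Y_{x_1},\dots,Y_{x_d})=e^{-(x_1+\dots+x_d)t}\prod_ig_{x_i}(\nu)\,\big(\chi(-\mathbf x)+O(1/\nu)\big).
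\]
Distinct exponentials are linearly independent over $\CC[t]$. Applying this to each power of $\nu$ in (\ref{prod}), we see that the terms with $\sum x_i=\sum\xi_i$ add up to zero by themselves. By rigidity they are the terms with $\mathbf x$ a permutation of $\xi$, and by symmetry they are all equal. The leading coefficient in $\nu$ then gives $\chi(-\xi)=0$. \hfill$\square$

\medskip
Suppose now that for all $n$ in an infinite set $\cN$ the function $G=G(n;t)$ satisfies an equation
\begin{equation}\label{ade}
\mathcal Q_n(t,G,G',\dots,G^{(\rho)})=0,
\end{equation}
where the $\mathcal Q_n$ are nonzero polynomials with complex coefficients, and $\rho$ and the total degree of $\mathcal Q_n$ are bounded independently of $n$. We convert this into the hypothesis of Lemma 3.

Fix a nonprincipal ultrafilter on $\cN$. Let $\mathcal K$ consist of the sequences, indexed by $\cN$, of meromorphic functions of $t$, two sequences being identified if they agree on a set in the ultrafilter. Then $\mathcal K$ is a differential field. A polynomial identity in $\mathcal K$ holds for the individual terms when $n$ lies in some set of the ultrafilter, hence for infinitely many $n$.

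The sequence $\nu=(n)$ and the finitely many sequences $\mathbf c$ of coefficients of $\mathcal Q_n$ are constants of $\mathcal K$. The elements of $\mathbf c$ are not all zero, and $t$ is transcendental over the constants. So by (\ref{ade}), the element $G=(G(n;t))$ generates over $\CC(t,\nu,\mathbf c)$ a differential field of transcendence degree at most $\rho$. For $y=(y_n)$, this field contains
\[
\frac{y'}y=\frac{(\log G)'''}{(\log G)''}-\frac{\nu-1}t .
\]
By \S4.1, $y$ satisfies a nontrivial homogeneous equation with complex coefficients. Thus Lemma 3 applies, with some $\chi\ne0$. By Lemma 1, \emph{$X$ is finite}.

The same argument bounds the order from below. If $\mathcal Q_n$ does not depend on $n$, the field has transcendence degree at most $\rho+2$ over $\CC$, so $\chi$ has degree at most $\rho+3$ in each variable. If moreover $X$ is linearly independent over $\mathbf Q$, all points of $X^d$ are rigid. Then $\chi$ vanishes on the grid $(-X)^d$, and this forces
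\begin{equation}\label{lower}
\rho+3\ge|X| .
\end{equation}

\subsection{Finite systems}

Let $f(t,\mathbf x)$ be a rational vector field in finitely many variables $\mathbf x$, and let $h(t,\mathbf x)$ be a rational function. We say that $G(n;t)$ is \emph{governed} by $(f,h)$ if, on some open set,
\begin{equation}\label{gov}
\pl_t\log G(n;t)=h(t,\mathbf x_n(t)),\qquad \mathbf x_n'=f(t,\mathbf x_n),
\end{equation}
for a solution $\mathbf x_n$ on which the denominators of $f$ and $h$ do not vanish. Parameters, with any dependence on $n$, are included by treating them as coordinates with derivative zero.

The equations $\mathbf x'=f$, $G'=hG$ define a derivation of the ring obtained from $\CC[t,\mathbf x,G]$ by inverting these denominators. This ring has finite transcendence degree. So $G$ and its successive derivatives satisfy a nontrivial polynomial relation over $\CC[t]$. The relation depends only on $(f,h)$, and it holds for every $G(n;t)$ governed by $(f,h)$.

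If $M<\infty$, then (\ref{comp}) and (\ref{H}) form such a pair for all $n$. The variables are $n$, $u$, $v$ and $M+1$ points on the irreducible surface $bc=a(1-a)$. With $G$ included, the transcendence degree over $\CC(t)$ is $2M+6$. So there is a relation of order at most $2M+6$.

\section{Summary of the results}

Let $(p,q,\gamma)$ be any point of the Thoma simplex, and let $r_\bt$, $m_\bt$, $k_\al$ and $M\le\infty$ be as in \S1. Recall that $G(n;t)=D_n$. The first theorem collects what was proved in \S\S2 and 3.

\medskip\noindent\textbf{Theorem 1.} {\itshape Let $n\ge1$, let $Z$ be given by (\ref{Z}), and put
\[
\Pi_\bt=Z(r_\bt)I_2Z^{-1}(r_\bt),\qquad U=\mat0uv0=\tfrac12[\Gamma_1,\sg].
\]
The following hold wherever $t\neq0$ and $D_n\ne0$, in particular for all $t>0$. All series converge absolutely.
\begin{enumerate}
\item With $L_\al$ given by (\ref{La}), these matrices satisfy the infinite Schlesinger system
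\begin{gather*}
\pl_t\Pi_\bt=\Big[\frac{r_\bt}2\sg+U,\Pi_\bt\Big],\qquad
\pl_t(tU)=n[U,I_1]+\frac12\sum_\bt m_\bt[\sg,\Pi_\bt],\\
\pl_\al U=\tfrac12[\sg,\Pi_\al],\qquad
\pl_\al\Pi_\bt=\frac{[\Pi_\al,\Pi_\bt]}{r_\al-r_\bt}\quad(\bt\ne\al),\qquad
m_\al\pl_\al\Pi_\al=[L_\al,\Pi_\al].
\end{gather*}

\item The flows of this system on bounded sequences of rank one idempotents commute, and the form $\varpi=H\,dt+\sum H_\al\,dm_\al$, where
\begin{gather*}
H=tuv+\sum_\bt m_\bt(\Pi_\bt)_{11},\\
H_\al=\frac t2+\frac1{r_\al}\Big(\tr(L_\al\Pi_\al)-n-\sum_{\bt\ne\al}\frac{m_\bt}{r_\al-r_\bt}\Big),
\end{gather*}
is closed on every solution.

\item The Toeplitz determinant is the $\tau$-function of the solution in statement 1:
\[
d\log D_n=\varpi .
\]

\item This solution describes an isomonodromic deformation (\ref{laxt}) of the equation
\[
z\Phi_z=\Big(\frac{tz}2\sg+nI_1+tU+\sum_\bt\frac{m_\bt\Pi_\bt}{z-r_\bt}\Big)\Phi .
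\]
The coefficient matrix is uniquely determined by the monodromy data (\ref{mono}).

\item It is the only solution of the two $t$-equations on $t>0$, continuously differentiable in the supremum norm, that is bounded near $t=0$ and satisfies
\[
\Pi_\bt\to\mat1{\pi_n(r_\bt)}00,\qquad t^{1-n}v\to\frac{(-1)^n}{(n-1)!}\qquad(t\to0),
\]
where $\pi_n$ is the polynomial (\ref{pi}). In terms of it, for $t\geq0$,
\[
G(n;t)=\exp\Big(t-\int_0^t(t-s)\,u(s)v(s)\,ds\Big).
\]
\end{enumerate}}

The second theorem shows that infinitely many unknowns cannot be avoided.

\medskip\noindent\textbf{Theorem 2.} {\itshape The following are equivalent.
\begin{enumerate}
\item Only finitely many of the $p_i$ and $q_i$ are nonzero, that is, $M<\infty$.
\item One finite rational system (\ref{gov}) governs $G(n;t)$ for infinitely many $n$.
\item One nontrivial algebraic differential equation is satisfied by all the $G(n;t)$, $n\ge1$.
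\item For infinitely many $n$, $G(n;t)$ satisfies a nontrivial algebraic differential equation (\ref{ade}) whose order and total degree are bounded independently of $n$.
\end{enumerate}
When they hold, the least order of an equation in statement 3 is at most $2M+6$. It is at least $M-3$ if $q=0$ and the distinct positive $p_i$ are linearly independent over $\mathbf Q$.

If infinitely many $q_i$ are nonzero, then no single $G(n;t)$ satisfies a nontrivial algebraic differential equation.}

\medskip
Indeed, \S4.4 shows that 1 implies 2 and 3 and that 2 implies 4, and it gives the upper bound. Clearly 3 implies 4. Statement 4 excludes infinitely many $q_i$ by \S4.2, which also proves the last assertion. It excludes infinitely many $p_i$ by \S4.3. The lower bound is (\ref{lower}).

\medskip
\textit{Remark 1.} For $M<\infty$, $q=0$, $\gamma=0$ the index $\bt=0$ may be omitted. Then statement 3 of Theorem 1, combined with (\ref{Theta}), is the relation of \cite{itw2} between $D_n$ and the Jimbo--Miwa--Ueno $\tau$-function. For $M=\infty$ the products in (\ref{Theta}) have no meaning, but $\varpi$ does.

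The Jimbo--Miwa--Ueno equations and their $1$-form are rational in the coefficients of the linear system \cite{jmu}. Suppose that the matrix size and the pole orders are bounded, and that the deformation parameters are rational functions of $t$ of bounded degree. Such systems give finitely many pairs (\ref{gov}). So by Theorem 2, when $M=\infty$ their $\tau$-functions represent $G(n;t)$ for at most finitely many $n$, even if factors $t^{a_n}e^{b_nt}$ are allowed.

\medskip
\textit{Remark 2.} The uniformity in $n$ cannot be dropped from Theorem 2. For $p_j=6/(\pi^2j^2)$ we have $E(z)=\sinh\sqrt{6z}/\sqrt{6z}$, so $e_l=6^l/(2l+1)!$. Each $\phi_j$ is then a hypergeometric series, and each $G(n;t)$ satisfies a linear differential equation with polynomial coefficients. Theorem 2 says that the size of these equations, and of any nonlinear substitutes, tends to infinity with $n$. For \emph{strictly} increasing subsequences of the same words, no $G(n;t)$ satisfies any algebraic differential equation.

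\medskip
\textit{Remark 3.} Popken's theorem \cite{popken} states that if a differentially algebraic power series has algebraic coefficients, then for some $c$ its $l$-th coefficient is, for all large $l$, either zero or at least $\exp(-c\,l\log^2l)$ in modulus. For geometric letters $p_j=(1-\theta)\theta^{j-1}$ with $\theta$ rational, the $e_l$ are rational and $0<e_l\le\theta^{l(l-1)/2}$. So $G(1;t)=\phi_0=\sum e_lt^l/l!$ is not differentially algebraic. By the reduction at the start of \S4.2, neither is any $G(n;t)$. For $q=0$, I do not know a description of all the sequences $p$ for which an individual $G(n;t)$ is differentially algebraic.

\end{document}
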